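\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\bB{{\mathbf B}}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\fY{{\mathfrak Y}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\chit{\chi_{\rm top}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[Resolution by arbitrary divisorial contractions]
{Resolution of three dimensional terminal singularities by arbitrary
divisorial contractions}
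\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every sequence of divisorial contractions to singular
points over a three dimensional terminal singularity is finite,
whatever the discrepancies are, and we give sharp bounds for its
length.
\end{abstract}

\maketitle

\section{Introduction}

The threefolds which appear in the minimal model program have terminal
singularities. These were classified by Reid and Mori (cf.
\cite{Mo85,YPG}), and the divisorial contractions onto them were
studied by Kawamata, Hayakawa and Kawakita (cf.
\cite{Ka96,HaI,HaII,Kk01,Kk03,Kk05}).

We work over $\bC$. A \emph{divisorial contraction to a point} is a
projective birational morphism $f:Y\to X$ of terminal threefolds such
that $-K_Y$ is $f$-ample, the exceptional locus is a prime divisor $E$,
and $f(E)$ is a point $P$. If $P$ has index $r$, we write
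$K_Y=f^*K_X+\frac arE$. The discrepancy is \emph{minimal} if $a=1$.
Extending Hayakawa's partial resolution \cite{HaII}, J.~A.~Chen proved
the following in \cite{Ch}.

\begin{thm}\label{chen}
Over any three dimensional terminal singularity $P\in X$ one can find
divisorial contractions to points $X_n\to\dots\to X_0=X$, all with
minimal discrepancy, such that $X_n$ is smooth.
\end{thm}

Such a sequence is called a \emph{feasible resolution}. H.-K.~Chen
described these in detail over $cA/r$ points \cite{HK1}, and showed
that for $\bQ$-factorial $X$ the shortest ones are the resolutions of
least Picard number \cite{HK2}. These results concern well chosen
sequences. A badly chosen step, even of minimal discrepancy, need not
shorten the way to a resolution (Example \ref{two}). One may therefore
ask whether every choice leads to a resolution, and how long this can
take.

\begin{defn}
A \emph{tower} of length $n$ over a germ $P\in X$ is a sequence
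$$X_n\to X_{n-1}\to\dots\to X_0=X$$
in which each $X_{i+1}\to X_i$ is a divisorial contraction, of any
discrepancy, to a singular point $P_i\in X_i$.

Let $\pi:V\to X$ be a log resolution with reduced exceptional divisor
$F=\pi^{-1}(P)$, and let $\Xi(P)$ be the sum of the indices in the
basket of $P$, which is $0$ if $P$ is Gorenstein. We put
$$\delta(P):=\dim\,(R^1\pi_*\Omega^1_V(\log F))_P,\qquad
\xi(P):=\max\{\Xi(P)-1,0\}.$$
\end{defn}

For a Gorenstein point one has $\delta=\frac12(\mu+\sigma)\le\mu$, where
$\mu$ is the Milnor number and $\sigma$ is the rank of the analytic
class group (Lemmas \ref{cover} and \ref{milnor}). We call a contraction
\emph{special} if $r=1$, $a=4$, and the basket of $Y$ along $E$ is a
single point of index $5$. The blowup of $(xy+z^2+u^3=0)$ with weights
$(1,5,3,2)$ is special.

\begin{thm}[Main Theorem]\label{main}
Consider a tower of length $n$ over a three dimensional terminal
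singularity $P\in X$, and let $n_0$ be the number of its special steps.
\begin{enumerate}
\item At most $\delta(P)$ of the points $P_i$ are Gorenstein.
\item $n\le2\delta(P)+\xi(P)+3n_0\le5\delta(P)+\xi(P)$.
\item If all the discrepancies are minimal, then
$n\le\delta(P)+\xi(P)$.
\end{enumerate}
In particular, if one keeps extracting divisors from singular points by
arbitrary divisorial contractions, one always arrives at a smooth
threefold.
\end{thm}

The bound (3) is attained for every value of $\delta$, and also for
every index. Neither of the coefficients $2$ and $5$ in (2) can be
lowered (Example \ref{sharp}), although we do not know whether $3n_0$
can be replaced by a constant. In dimension four there are infinite
towers (Example \ref{four}).

The difficulty is that a single step may raise the index and may create
several new Gorenstein singularities, often on a non-normal $E$. We do
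not follow these points in coordinates. Instead we deform $f$ to a
general divisorial contraction $f':Y'\to X'\ni P'$ and prove in Section
3 the formula
$$\delta(P)=\sum_{Q\in E}\delta(Q)+q(E)+\delta(P'),$$
where $q(E)$ is the irregularity of a smooth model of $E$. In Sections 4
and 5 we show that the term $\delta(P')$ pays for the growth of $\xi$.
There we use Kawakita's theorems, but we need no classification of the
contractions with discrepancy $1$ to $cD$ and $cE$ points.

Several ingredients are borrowed. The relation between $\delta$ and
$\mu$, and the method for removing singularities by a general
deformation, come from Namikawa and Steenbrink \cite{NS} and, in higher
index, from Sano \cite{Sa1,Sa2,Sa3}, who treat Calabi--Yau and Fano
threefolds. The vanishing of $q$ for $f'$ is a logarithmic analogue of
the fact that irregular ruled surfaces disappear under a general
deformation of a Calabi--Yau threefold (cf. \cite{Wi}). The use of a Du
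Val elephant to control the indices on $Y$ is as in \cite{Kk05,CH}.

\section{Preliminaries}

Invariants of points are extended to threefolds by summing over the
singular points. For a contraction $f:Y\to X$, the baskets and the
numbers $\Xi(Y)$, $\xi(Y)$ refer to the points of $E$ only. We write
$Z^\circ$ for the smooth locus of $Z$, and $\Omega^{[1]}_Z$ for the
sheaf of reflexive $1$-forms.

\subsection{terminal singularities}
We refer to \cite[\S6]{YPG} for the following. A terminal point $P\in X$
of index $r$ is the quotient of its index one cover
$P^\sharp\in X^\sharp=(\varphi=0)\subset\bC^4$. Let $\mu(P)$ be the
Milnor number of $\varphi$. If $r>1$, then $P$ has type $cA/r$ (which
includes the quotient points), $cAx/2$, $cAx/4$, $cD/2$, $cD/3$ or
$cE/2$. The function $\varphi$ is invariant except in type $cAx/4$.

Let $\bB(P)$ be the list of indices in the basket and let $k$ be its
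length. Then $\bB(P)=(4,2,\dots,2)$ in type $cAx/4$. In the other types
$\bB(P)=(r,\dots,r)$ and $k$ is the length of the fixed scheme of
$X^\sharp$. One has $k=2$ for $cAx/2$ and $cD/3$, $k=3$ for $cE/2$, and
$k\ge3$ for $cD/2$.

The \emph{rank} $\rk S$ of a Du Val singularity $S$ is the number of
vertices of its Dynkin diagram. For $r>1$, a general $S\in|-K_X|$ is Du
Val, and
\begin{equation}\label{reid}
\rk S=\begin{cases}
\xi(P)&\text{for $cA/r$, $cAx/4$},\\
\xi(P)+1&\text{for $cD/2$, $cD/3$},\\
\xi(P)+2&\text{for $cE/2$},\\
l+2&\text{for $cAx/2$}.
\end{cases}
\end{equation}
In the last line $\varphi=x^2+y^2+g(z,u)$ with $g$ of multiplicity
$2l\ge4$. By semicontinuity, every Du Val member of $|-K_X|$ has rank at
least $\xi(P)$.

Every deformation of $P\in X$ is the quotient of an equivariant
deformation of $X^\sharp$ (cf. \cite[\S12.1]{KM92}, \cite[\S2]{Sa1}).
Hence terminality and the total basket are preserved in flat projective
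families. The K\"ahler differentials of $X^\sharp$ are reflexive, so the
sheaves $\Omega^{[1]}$ of the fibres form a flat family.

\begin{lem}\label{model}
Every terminal germ is a germ of a projective terminal threefold $X$
such that $H^1(\cO)=H^2(\cO)=H^2(T)=0$ for $X$ and for all its small
deformations.
\end{lem}

\begin{proof}
Represent the weights of the action on $\bC^4$ by positive integers
$w_1,\dots,w_4$ such that $w_1,w_2,w_3,r$ are pairwise coprime and
$w_4=r$, except that $w_4=2$ in type $cAx/4$. Let $c$ be a large odd
multiple of $w_1w_2w_3w_4$. Let $X\subset\bP=\bP(r,w_1,\dots,w_4)$ be
general among the hypersurfaces of degree $c$ whose equation in the
chart $x_0=1$ has a fixed high order jet in common with $\varphi$. By
finite determinacy, $X$ has the given germ at the origin $P$ of this
chart. The linear system contains $x_i^{c/w_i}$ for $1\le i\le4$. By
Bertini's theorem $X$ is quasi-smooth away from $P$, and its other
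singularities are terminal points $\frac1{w_4}(w_1,w_2,w_3)$.

We compute on the associated stacks. We have $H^i(\cO_X(j))=0$ for
$i=1,2$ and all $j$, and $K_X$ is ample. The Euler sequence and Serre
duality give $H^1(T_\bP|_X)=H^2(T_\bP|_X)=0$. By the normal sequence,
all small deformations of $X$ are hypersurfaces of degree $c$, and
$H^2(T_X)$ is the cokernel of
$H^0(\cO_X(c))\to H^0(\mathcal{E}xt^1(\Omega_X,\cO_X))$. This map is
surjective for large $c$, and surjectivity is an open condition.
\end{proof}

\subsection{the invariant $\delta$}
A resolution $\pi:V\to Z$ is \emph{good} if it is an isomorphism over
$Z^\circ$ and its exceptional set $F$ is a simple normal crossing
divisor which supports a $\pi$-ample divisor. We have
$\pi_*\Omega^1_V(\log F)=\Omega_Z^{[1]}$ by \cite{GKKP}, and
$R^2\pi_*\Omega^1_V(\log F)=0$ by \cite[Theorem B]{MOP}. The number
$\delta$ does not depend on the log resolution (cf. \cite{MOP}).

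\begin{lem}\label{euler}
Let $Z$ be a projective terminal threefold, let $V\to Z$ be any
projective resolution, and let $F_i$ be smooth models of its exceptional
prime divisors. Then
$$\delta(Z)=\chi(\Omega_Z^{[1]})-\chi(\Omega^1_V)
-\sum\chi(\cO_{F_i}).$$
\end{lem}

\begin{proof}
For a good resolution, use the facts just quoted and the residue
sequence. Blowing up a smooth centre $C\subset V$ lowers
$\chi(\Omega^1_V)$ by $\chi(\cO_C)$ and adds a divisor with
$\chi(\cO)=\chi(\cO_C)$. The general case follows by weak factorization
\cite{AKMW}.
\end{proof}

For a good resolution $\pi:V\to Z$ we put
$$\cG_j:=\Omega^1_V(\log F)(\lfloor j\pi^*K_Z\rfloor).$$

\begin{lem}\label{cover}
Let $P\in Z$ have index $r$, and let
$M=\bigoplus_{j\bmod r}M_j$, where $M_j=(R^1\pi_*\cG_j)_P$.
\begin{enumerate}
\item The sheaves $\pi_*\cG_j$ are reflexive, $\dim M_0=\delta(P)$, and
$\dim M=\delta(P^\sharp)$.
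\item The dual $M^*$ is a quotient module of the Tjurina algebra of
$\varphi$. The $M_j^*$ are its eigenspaces, and $M_1^*$ is the image of
the functions with the same character as $\varphi$.
\end{enumerate}
In particular $\delta(P)\le\mu(P)$, and $\delta=0$ for a quotient point.
\end{lem}

\begin{proof}
The normalization of $V\times_ZZ^\sharp$ is the cyclic cover of $V$ with
algebra $\bigoplus\cO_V(\lfloor j\pi^*K_Z\rfloor)$, and it is branched
only along $F$. A toroidal resolution $(V',F')$ of it is a log
resolution of $Z^\sharp$, and $\Omega^1_{V'}(\log F')$ is the pullback
of $\Omega^1_V(\log F)$. Its derived direct image on $V$ is therefore
$\bigoplus\cG_j$. This gives (1).

Steenbrink's vanishing $H^2(V',\Omega^2(\log F')(-F'))=0$ \cite{St85}
and duality give $H^1_{F'}(V',\Omega^1(\log F'))=0$. So $M$ embeds in
$H^1(Z^\sharp-P^\sharp,\Omega^1)$. By local duality,
$H^1(Z^\sharp-P^\sharp,\Omega^1\otimes\omega)$ is equivariantly dual to
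$\Ext^1(\Omega_{Z^\sharp},\cO)$. The latter is the Tjurina algebra, with
the action twisted so that the functions with the character of $\varphi$
are the invariants. This gives (2).
\end{proof}

Let $\sigma(P)$ be the second Betti number of the link of $P$, that is,
the rank of the analytic class group.

\begin{lem}\label{milnor}
If $P$ is not of type $cAx/4$, then
$$2\delta(P)-\sigma(P)=\frac{\mu(P)-(k-1)(r-1)}{r}.$$
\end{lem}

\begin{proof}
Let $F=\sum F_i$ be the fibre of a good resolution over a terminal
point. Since the point is an isolated rational singularity, we have
$b_1(F)=0$, $p_g(F_i)=0$, $b_2(F)=b_4(F)+\sigma$ and
$b_3(F)=\sum b_3(F_i)$ (cf. \cite{St83}). Thus
$\chit(F)-1=\sigma+2\sum\chi(\cO_{F_i})$. A smooth projective threefold
has $\chit=2\chi(\cO)-2\chi(\Omega^1)$. Lemma \ref{euler} now gives
$$\chit(Z)=2\chi(\cO_Z)-2\chi(\Omega_Z^{[1]})+2\delta(Z)-\sigma(Z)$$
for every projective terminal threefold $Z$.

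Let $X$ be the hypersurface of Lemma \ref{model}, and obtain $X_t$ by
adding $tx_0^{c/r}$ to its equation. Quotient points have
$\delta=\sigma=0$, so $2\delta(P)-\sigma(P)=\chit(X)-\chit(X_t)$. In
$X_t$, a contractible neighbourhood of $P$ is replaced by the quotient
of the Milnor fibre by an action which is free outside $k$ fixed points.
This quotient has Euler number $(1-\mu-k)/r+k$.
\end{proof}

\begin{cor}\label{mild}
If $M_1=0$ at a singular point $P$, then $P$ is not Gorenstein,
$\delta(P)=0$, and the link of $P$ is a rational homology sphere.
\end{cor}

\begin{proof}
If $\varphi$ is invariant, the generator $1$ of $M^*$ vanishes. Then
$\mu\le2\delta(P^\sharp)=0$, and $P$ is a quotient point.

Otherwise $\varphi=x^2+y^2+g(z^2,u)$ with weights $\frac14(1,3,1,2)$.
Now $x,y,u,z^2$ vanish in $M^*$, so $\mu\le2\dim M\le4$. If
$z^2\notin g$, then the $3$-jet of $g$ is a multiple of $u^3$ and
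$\mu\ge6$. Hence $z^2\in g$, so $z$ lies in the Jacobian ideal and
$\mu\le2$. Thus $X^\sharp\cong(x^2+y^2+z^2+u^3=0)$, whose link is a
homology sphere. Finally $M^*$ is spanned by $1$, whose character
differs from that of $\varphi$ by $2$. So $M=M_3$ and $M_0=0$.
\end{proof}

\subsection{divisorial contractions to points}
We need the following results of Kawakita. See \cite{Kk01},
\cite[\S1]{Kk03} and \cite[\S1]{Kk05}, in particular
\cite[Theorems 1.2, 1.3]{Kk05}, and \cite{Ka96} for quotient points.

\begin{thm}\label{kawakita}
Let $f:Y\to X\ni P$ be a germ of a divisorial contraction with
discrepancy $a/r$.
\begin{enumerate}
\item A general member of $|-K_Y|$ has Du Val singularities.
\item If $P$ is smooth, then $f$ is a weighted blowup with weights
$(1,\alpha,\beta)$, where $\alpha,\beta$ are coprime.
\item Let $P$ be singular of type $cA/r$, $r\ge1$. With two exceptions,
$f$ is the blowup with weights $\frac1r(r_1,r_2,a,r)$ of
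$$(xy+g(z^r,u)=0)\subset\bC^4/\tfrac1r(1,-1,b,0).$$
Here $r_1+r_2=adr$ for an integer $d$, $g$ has weight $ad$,
$z^{dr}\in g$, and $(a-br_1)/r$ is an integer prime to $r_1$. The
exceptions are a special contraction to a $cA_1$ point, and contractions
to $cA_2$ points with $a=3$ and $\bB(Y)=(2,4)$.
\item If $r>1$ and $a>1$, then $P$ has type $cA/r$, $cD/2$ or $cE/2$.
\item If $P$ has type $cD$ or $cE$ and $a>1$, then one of the following
holds.
\begin{enumerate}
\item $f$ is the blowup with weights $(s+1,s,a,1)$ of a hypersurface of
weight $2s+1=ad$, with $d\ge3$ and $\bB(Y)=(s,s+1)$.
\item $\bB(Y)=(s,s+2)$, where $s+1=ad$ and $d\ge2$.
\item $a\le4$, and either $\bB(Y)=(s)$ with $s\ge5$, or $\bB(Y)=(s,s)$,
or $5\le\Xi(Y)\le8$.
\end{enumerate}
\end{enumerate}
\end{thm}

For the weighted blowup in (3), the origins of the $x$- and $y$-charts
are quotient points of indices $r_1$ and $r_2$. The only other possible
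non-Gorenstein point is the origin of the $u$-chart. For $r>1$ its
basket consists of $k-ad$ copies of $r$.

\begin{lem}\label{elephant}
Let $S_Y\in|-K_Y|$ be Du Val. Then $S=f(S_Y)$ is Du Val, $S_Y\to S$ is
crepant, and
$$1+\xi(Y)\le\rk S,\qquad\Xi(Y)\le\rk S+2.$$
Every Du Val $S\in|-K_X|$ with $\ord_ES\ge a/r$ arises in this way. If
$a=1$, this applies to every Du Val $S\in|-K_X|$ through $P$.
\end{lem}

\begin{proof}
The surface $S$ is normal because $R^1f_*\cO(-S_Y)=R^1f_*\omega_Y=0$,
and $K_Y+S_Y=f^*(K_X+S)$. So $S$ is Du Val and $S_Y\to S$ is crepant. It
contracts $c\ge1$ curves, as $S_Y$ is ample on $E$. The singularities of
$S_Y$ correspond to the components of the Dynkin diagram of $S$ with $c$
vertices deleted, and there are at most $c+2$ of them. Each
non-Gorenstein point $Q\in Y$ is a singular point of $S_Y$ of rank at
least $\xi(Q)$. The inequalities follow.

Conversely, if $S$ is Du Val, then $(X,S)$ is canonical by inversion of
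adjunction. So $\ord_ES\le a/r$, and in case of equality the proper
transform of $S$ is a Du Val member of $|-K_Y|$.
\end{proof}

\section{deformation of divisorial contractions}

A divisorial contraction to $P$ is the blowup of an ideal supported at
$P$. We may thus assume that $X$ is as in Lemma \ref{model}. For a good
resolution $\pi:V\to Y$ we put
$$\cT:=\mathcal{H}om(\cG_1,\omega_V)
=\Omega^2_V(\log F)(\lceil-\pi^*K_Y\rceil-F).$$
This is the tangent sheaf on $V-F$. Since $K_V\ge\pi^*K_Y$, it contains
$T_V(-\log F)=\Omega^2_V(\log F)(-K_V-F)$.

\begin{lem}\label{vanish}
Let $f:Y\to X$ be a divisorial contraction to a point of a projective
threefold with $H^2(T_X)=0$. Then $H^2(V,\cT)=0$, and the deformations
of $Y$ are unobstructed.
\end{lem}

\begin{proof}
If $A$ is an ample $\bQ$-divisor on $V$ with fractional part supported
on $F$, then $H^1(\Omega^1_V(\log F)(-\lceil A\rceil))=0$ by
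\cite{AMPW}. Let $p=f\pi$. We take
$$A=-\pi^*K_Y-\epsilon G+p^*H,$$
where $G\ge0$ is supported on $F$, $-G$ is $\pi$-ample,
$0<\epsilon\ll1$, and $H$ is sufficiently ample on $X$. Serre duality
gives $H^2(\cT(p^*H))=0$, and hence $R^2p_*\cT=0$. The sheaves
$R^1p_*\cT$ and $T_X/p_*\cT$ have finite support. So the Leray spectral
sequence gives $H^2(V,\cT)=0$.

By duality $H^1(V,\cG_1)=0$, and therefore $H^1(Y,\pi_*\cG_1)=0$. Let
$\fY$ be the stack whose charts are the index one covers of $Y$. It has
hypersurface singularities and the same deformations as $Y$. The
obstruction space $\Ext^2(\Omega_\fY,\cO_\fY)$ is dual to
$H^1(\Omega_\fY\otimes\omega_\fY)$, which is $H^1(Y,\pi_*\cG_1)$ by
Lemma \ref{cover}(1).
\end{proof}

\begin{thm}\label{deform}
Let $f:Y\to X\ni P$ be a divisorial contraction to a point. There is a
divisorial contraction $f':Y'\to X'\ni P'$, with the same $r$ and $a$,
such that
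\begin{enumerate}
\item $\bB(P)$ and $\bB(Y)$ are obtained from $\bB(P')$ and $\bB(Y')$ by
adding one and the same list of indices;
\item $\delta(P)=\sum_{Q\in E}\delta(Q)+q(E)+\delta(P')$.
\end{enumerate}
\end{thm}

\begin{proof}
Embed $Y$ by a sufficiently ample line bundle, and let $0\in B$ be a
small connected \'etale neighbourhood of $[Y]$ in the Hilbert scheme.
Since $H^1(\cO_Y(1))=H^2(\cO_Y)=0$, the family $\{Y_b\}_{b\in B}$ is
versal at each of its points. By Lemma \ref{vanish}, $B$ is smooth. We
shall take $f'$ to be the deformation of $f$ over a general point $b$
close to $0$.

\smallskip\noindent
{\bf Step 1.} \emph{The contraction deforms.}

As $R^1f_*\cO_Y=0$, the morphism $f$ extends to a family
$f_b:Y_b\to X_b$, where $X_b$ is a deformation of $X$
\cite[11.4]{KM92}. The divisor $E$ is Cartier on $\fY$ by
\cite[Corollary 5.2]{Ka88}. The group $H^1(\cO_E(E))$ is dual to
$H^1(\cO_E(K_Y))$, which is zero because
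$R^1f_*\cO(K_Y)=R^2f_*\cO(K_Y-E)=0$. So $E$ extends to a flat family of
Cartier divisors $E_b\subset\fY_b$.

For $b$ near $0$ the divisor $E_b$ is integral, and $-E_b$ and
$-K_{Y_b}$ are $f_b$-ample. Intersection numbers are constant in the
family. Hence $f_b$ is a divisorial contraction of $E_b$ to a point
$P_b$, with discrepancy $a/r$. Assertion (1) follows from the constancy
of the total baskets; the added list comes from the other singular
points of $X_b$ near $P$.

The index $r'$ of $P_b$ divides $r$, and $ar'/r$ is an integer. The
divisor $L=r'K_Y-\frac{ar'}rE$ deforms to one which is trivial near
$E_b$. By semicontinuity $H^0(\cO_E(L))\ne0$. Since
$R^1f_*\cO(L-E)=0$, there is a member of $|r'K_X|$ near $P$ whose
pullback does not contain $E$. It cannot pass through $P$, so $r'=r$.

\smallskip\noindent
{\bf Step 2.} \emph{For general $b$, the singular points of $Y_b$ are as
in Corollary \ref{mild}.}

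A good resolution of the generic fibre spreads out to a simultaneous
good resolution over a dense open subset of $B$. Let $\pi:V\to Y_b$ be a
fibre of it, with $b$ close to $0$. By versality, every first order
deformation of $Y_b$ is induced by one of $(V,F)$. Since $Y_b$ has depth
$3$, these deformations form the space $H^1(Y_b^\circ,T)$. So
$H^1(V,T_V(-\log F))\to H^1(V-F,T)$ is surjective. Hence so is the first
map in
$$H^1(V,\cT)\to H^1(V-F,\cT)\to H^2_F(V,\cT)\to H^2(V,\cT).$$
The last group is zero by Lemmas \ref{model} and \ref{vanish}. Thus
$H^2_F(V,\cT)=0$, and $R^1\pi_*\cG_1=0$ by duality.

\smallskip\noindent
{\bf Step 3.} \emph{For general $b$, we have $q(E_b)=0$.}

Let $H_b$ be the pullback of a relatively ample divisor on the family
$\{X_b\}$. Take it so ample that $-K_Y+H_0$ has no higher cohomology and
has a member which is Du Val near $E$. This is possible by Theorem
\ref{kawakita}(1) and finite determinacy. The pairs $(Y_b,S)$ with
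$S\in|-K_{Y_b}+H_b|$ form a projective bundle $B'$ over $B$. Over a
dense open subset of $B'$, the surface $S$ is Du Val near $E_b$ and the
pairs $(Y_b,E_b+S)$ have a simultaneous log resolution.

Fix a point of this subset for which Step 2 applies, and drop the index
$b$. Let $N\subset Y$ be the preimage of a small ball around $P$. By
Step 2, $N$ is a rational homology manifold. Its singular points are not
Gorenstein, so they lie on $S$ and $N-S$ is smooth.

Let $\nu:\tilde E\to E$ be a resolution, and suppose that
$0\ne\eta\in H^0(\tilde E,\Omega^1)$. Then $\theta=\nu_*\eta$ is a
closed current of type $(2,1)$ on $Y^\circ$. Its class $[\theta]$ in
$H^3(N-S)$ is the image of $\eta$ under
$$H^1(\tilde E)=H_3(\tilde E)\to H_3(E)=H^3_E(N)\to H^3(N)\to
H^3(N-S),$$
all with complex coefficients. The first map is injective, because $\nu$
is an isomorphism outside curves. The second is bijective by the
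decomposition theorem for $f$. The third is injective, because $S\cap N$
is a partial resolution of a Du Val singularity and so
$H^3_S(N)=H^1(S\cap N)=0$. Therefore $[\theta]\ne0$. We now show that
$[\theta]=0$.

Since $H$ is trivial near $E$, the current $\theta$ also defines a class
in
$$H^1(Y^\circ,\Omega^2(-H))\cong H^1(Y^\circ,T(-S)).$$
Near $E$ this isomorphism is contraction with a generator $\omega_0$ of
$\cO(K_Y+S)$. The class gives a first order deformation of the pair
$(Y^\circ,S\cap Y^\circ)$. It extends to $(Y,S)$ because $Y$ has depth
$3$. As $H^1(\cO_Y)=0$, it is given by a tangent vector of $B'$. Choose
a disc in $B'$ with this tangent vector, let $(Y_t,S_t)$ be the
corresponding family, and extend $\omega_0$ to a holomorphic family of
generators $\omega_t$ of $\cO(K_{Y_t}+S_t)$ near $E$.

Let $W_t\to Y_t$ be the simultaneous log resolution. Let $D_t$ be the
preimage of $E_t$ and $\tilde S_t$ the proper transform of $S_t$. The
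pair $(Y_t,S_t)$ is canonical near $E_t$, so $\omega_t$ is holomorphic
on $W_t-\tilde S_t$ near $D_t$. A class $\gamma\in H_3(N-S)$ lifts to
the preimage of $N-S$ in $W_0$. The preimage of $N$, with $\tilde S_0$
removed, retracts onto $D_0-\tilde S_0$. So there the lift is homologous
to a cycle in $D_0-\tilde S_0$. Transport the cycles and this homology
by a $C^\infty$ trivialization of the family $(W_t,D_t,\tilde S_t)$. A
holomorphic $3$-form restricts to zero on a complex surface, and we
obtain
\begin{equation}\label{period}
\int_{\gamma_t}\omega_t=0\quad\text{for all small $t$},\qquad
\int_\gamma g\,\omega_0=0\quad\text{for all $g\in\cO(N)$}.
\end{equation}

Let $N'=N-(\Sing Y\cup\Sing S)$, and consider the exact sequence
$$H^0(N',\Omega^3(S))\to\bH^3(N',\Omega^{\ge2}(\log S))\to
H^1(N',\Omega^2(\log S)).$$
By Griffiths' formula, the Gauss--Manin derivative of $\omega_t$ at
$t=0$ is represented by an element $\alpha$ of the middle group, and the
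image of $\alpha$ is the contraction of the Kodaira--Spencer class with
$\omega_0$. Up to sign this is the image of $\theta$. Hence
$[\theta]=\pm[\alpha]+[g\,\omega_0]$ in $H^3(N-S)$ for some
$g\in\cO(N')=\cO(N)$. Both terms vanish by \eqref{period}. This
contradiction proves that $q(E)=0$.

\smallskip\noindent
{\bf Step 4.} \emph{Proof of} (2).

Apply Lemma \ref{euler} to $X_b$ and to $Y_b$ with a common resolution.
The surface $E_b$ is uniruled, so its smooth models have
$\chi(\cO)=1-q(E_b)$. We get
$$\delta(X_b)-\delta(Y_b)-q(E_b)
=\chi(\Omega^{[1]}_{X_b})-\chi(\Omega^{[1]}_{Y_b})-1.$$
The right side does not depend on $b$. For $b=0$ the left side is
$\delta(P)-\sum_{Q\in E}\delta(Q)-q(E)$. For general $b$ it is
$\delta(P_b)$, by Steps 2 and 3.
\end{proof}

In the next two sections we fix such an $f'$ and put
$$\kappa:=\delta(P'),\qquad\mu:=\mu(P').$$
We often bound $\mu$ from below by semicontinuity, comparing the
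equation of $P'$ with a general member of an ideal which contains it.

\section{contractions to $cA$, $cD$ and $cE$ points}

\begin{prop}\label{gor}
Let $P$ be a singular Gorenstein point. Then $\kappa\ge1$, and
$$1+\xi(Y)\le\begin{cases}
\kappa&\text{if $a=1$},\\
2\kappa&\text{if $a>1$ and $f$ is not special},\\
2\kappa+3&\text{if $f$ is special}.
\end{cases}$$
\end{prop}

\begin{proof}
We have $\bB(Y)=\bB(Y')$. Put $\Xi:=\Xi(Y)$.

Suppose that $P'$ is smooth. By Theorem \ref{kawakita}(2), $\bB(Y)$
consists of those of two coprime integers $\alpha,\beta$ which exceed
$1$, and $a=\alpha+\beta\ge\max\{\Xi,2\}$. For $f$, this rules out the
two exceptions in Theorem \ref{kawakita}(3) and all the cases of Theorem
\ref{kawakita}(5). In the remaining case $r_1+r_2=\alpha+\beta=a$. Then
$d=1$ and $P$ is smooth, a contradiction.

So $P'$ is singular, and $2\kappa\ge\mu\ge1$ by Lemma \ref{milnor}. This
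settles the special case, in which $1+\xi(Y)=5$. Since
$1+\xi(Y)\le\max\{1,\Xi\}$, it remains to show that $\Xi\le\kappa$ if
$a=1$, and that $\Xi\le2\kappa$ if $a>1$ and $f'$ is not special. From
now on we work with $f'$, and denote its exceptional divisor by $E'$.

\smallskip\noindent
{\bf Case 1.} $P'$ is of type $cA$.

For the weighted blowup of Theorem \ref{kawakita}(3) we have $d\ge2$,
$\Xi\le ad$, and
$$2\kappa\ge\mu\ge(d-1)(ad-1).$$
Let $a=1$. If $d=2$ then $\Xi=0$, if $d=3$ then $\Xi=2\le\kappa$, and if
$d\ge4$ then $d\le(d-1)^2/2\le\kappa$. Let $a>1$. Then $2\kappa\ge ad$;
for $d=2$ this follows from $2\kappa\ge2a-1$ by parity.

In the exceptional $cA_2$ case, $\Xi=6$ and $\mu\ge4$. If $\mu=4$, then
$P'$ is $(xy+z^3+u^3=0)$ and $\sigma(P')=2$. So
$2\kappa=\mu+\sigma(P')\ge5$ in any event, and $2\kappa\ge6$.

\smallskip\noindent
{\bf Case 2.} $P'$ is of type $cD$ or $cE$, and $a=1$.

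Let $S=(u=0)$ be a general hyperplane section, of rank $m\ge4$. A
general plane section is a cusp, with Milnor number $2$. The Milnor
numbers of general linear sections form a log convex sequence \cite{Te}.
Hence
\begin{equation}\label{teissier}
2\mu\ge m^2,
\end{equation}
and $\kappa\ge m^2/4$. If $m\ge5$, the integer $\kappa$ is at least
$m+2$, and we conclude by Lemma \ref{elephant}.

Let $m=4$. Then $\kappa\ge4$, so we may assume that $\Xi\ge5$. By
inspection of the proper subdiagrams of $D_4$, the map $S_{Y'}\to S$
extracts only the central curve $C$, and the three nodes of $S_{Y'}$ are
points $\frac12(1,1,1)$ of $Y'$. Thus $\Xi=6$. Write
$E'|_{S_{Y'}}=cC$. Since $E'\sim K_{Y'}$, this divisor is not Cartier at
the nodes, so $c$ is odd. The maximal ideal of $S$ has order $2$ along
$C$, so $c\le2$. Hence $c=1$.

Write $S=(x^2+y^3+z^3=0)$, so that $\ord_C$ is given by the weights
$(3,2,2)$. Let $I_j=f'_*\cO(-jE')$. We have
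$-jE'-S_{Y'}\sim-(j-1)E'$, and Kawamata--Viehweg vanishing gives exact
sequences
$$0\to uI_{j-1}\to I_j\to\{h\in\cO_S\mid\ord_Ch\ge j\}\to0.$$
Lift $x,y,z$ to $I_3,I_2,I_2$. By induction on $j$, the ideal $I_j$ is
generated by the monomials in $x,y,z,u$ of weight at least $j$ for the
weights $(3,2,2,1)$. Now $x^2+y^3+z^3\in uI_5$, so $X'$ has an equation
of weight $6$. Therefore $\mu\ge1\cdot2\cdot2\cdot5$, and
$\kappa\ge10$.

\smallskip\noindent
{\bf Case 3.} $P'$ is of type $cD$ or $cE$, and $a>1$.

We show that $\mu\ge\Xi$. By \eqref{teissier} we have $\mu\ge8$, so we
assume that $\Xi\ge9$.

\noindent
{\bf Subcase 3-1.} $f'$ is as in Theorem \ref{kawakita}(5)(a).

Comparison with $xy+z^d+u^{2s+1}$ gives $\mu\ge2s(d-1)\ge2s+1=\Xi$.

\noindent
{\bf Subcase 3-2.} $f'$ is as in Theorem \ref{kawakita}(5)(b) or (c).

Among the $u\in f'_*\cO(-aE')$ for which $S=(u=0)$ is Du Val, choose one
with $m=\rk S$ minimal. Such $u$ exist by Theorem \ref{kawakita}(1) and
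Lemma \ref{elephant}. Either $\bB(Y')$ has one entry, or it has two and
$\Xi$ is even. Lemma \ref{elephant} thus gives $m\ge\Xi-1$ and $m\ge9$.
So $S$ is of type $D_m$. Moreover $2a\le m$, because $a\le4$ or
$4a\le\Xi$.

From the versal deformation of $D_m$ we get an equation of $X'$ of the
form
$$\varphi=x^2+y^2z+z^{m-1}+\lambda(u)y+\sum_{i=0}^{m-2}h_i(u)z^i.$$
We have $u-\epsilon z^a\in f'_*\cO(-aE')$. By the choice of $u$, the
surfaces $(u=\epsilon z^a)$ have rank $m$ for all small $\epsilon$.
Hence they form a trivial deformation of $S$, and
$z^a\varphi_u|_{u=0}$ is zero in the Tjurina algebra of $S$. This
algebra has the basis $1,z,\dots,z^{m-2},y$, and $yz=0$ in it. So
$h_i'(0)=0$ for $i<m-1-a$.

Therefore $uz^i$ occurs in $\varphi$ only if $i\ge m/2-1$. Also
$\varphi-x^2$ has multiplicity $3$, since $P'$ is of type $cD$ or $cE$.
It follows that all the monomials of $\varphi-x^2$ lie in the Newton
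polyhedron of
$$y^3+u^3+y^2z+u^2z+z^{m-3}.$$
A general function with this polyhedron is a singularity $T_{3,3,m-3}$,
with Milnor number $m+2$. Hence $\mu\ge m+2>\Xi$.
\end{proof}

\section{contractions to points of higher index}

\begin{prop}\label{nongor}
Let $P$ have index $r>1$. Then
$$1+\xi(Y)-\xi(P)\le\begin{cases}
\kappa&\text{if $a=1$},\\
2\kappa&\text{if $a>1$}.
\end{cases}$$
\end{prop}

\begin{proof}
If $P$ is of type $cA/r$, then Theorem \ref{kawakita}(3) gives
$$1+\xi(Y)\le1+(r_1-1)+(r_2-1)+r(k-ad)=\xi(P).$$
If $P$ is of type $cAx/4$, then $a=1$, and $1+\xi(Y)\le\xi(P)$ by
\eqref{reid} and Lemma \ref{elephant}.

So we assume that $P$ has another type. Then $r=2$, or $r=3$ and $a=1$.
We may also assume that $Y$ has $N\ge1$ non-Gorenstein points on $E$.
Put
$$\Delta:=\Xi(Y)-\Xi(P)=\Xi(Y')-\Xi(P').$$
Then
$$1+\xi(Y)-\xi(P)=\Delta+2-N\le\Delta+1.$$
In what follows $k,d,r_1,r_2$ and $l$ refer to $f'$.

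\smallskip\noindent
{\bf Case 1.} $P'$ is of type $cA/r$.

Here $-\Delta$ is the number of $i\in\{1,2\}$ with $r_i=1$. So we are
done unless $r_1,r_2>1$, $N=1$ and $\kappa=0$. Suppose that these hold.

If $d\ge2$, then $k\ge2$, and the Jacobian ideal of $xy+g(z^r,u)$ is
contained in $(x,y,z^r,z^{r-1}u,u^{k-1})$. Then $\mu>(k-1)(r-1)$, and
$\kappa>0$ by Lemma \ref{milnor}. Therefore $d=1$ and $r_1+r_2=ar$. This
excludes $r=3$, so $r=2$.

Since $r_1$ and $r_2$ lie in the basket of a single point, they are
equal, or they are $2$ and $4$. But $(a-r_1)/2$ is an integer prime to
$r_1$. In the first case this number is $0$, which forces $r_1=1$. In
the second case $a=3$, and it is not an integer. Both are impossible.

\smallskip\noindent
{\bf Case 2.} $P'$ is of type $cD/3$.

We have $k=2$ and $\mu\ge8$, so $\kappa\ge1$ by Lemma \ref{milnor}. On
the other hand $1+\xi(Y)\le\xi(P)+1$ by \eqref{reid} and Lemma
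\ref{elephant}.

\smallskip\noindent
{\bf Case 3.} $P'$ is of type $cAx/2$, $cD/2$ or $cE/2$.

In type $cAx/2$ we have $\mu\ge(2l-1)^2$, so $\kappa\ge l(l-1)$ by Lemma
\ref{milnor}. In the other two types the equation is $x^2+h(y,z,u)$,
where $u$ is the invariant coordinate and
$$h\in(u^k)+u\,(y,z)^2+(y,z)^4.$$
A general member of this ideal is a singularity $T_{4,4,k}$, so
$\mu\ge k+7$. Thus $\kappa\ge2$ in all three types.

\noindent
{\bf Subcase 3-1.} $a=1$.

If $P$ is of type $cD/2$ or $cE/2$, then $1+\xi(Y)\le\xi(P)+2$ by
\eqref{reid} and Lemma \ref{elephant}. If $P$ is of type $cAx/2$, then
$k\le2$, and $P'$ is of type $cAx/2$ as well. By
\cite[Theorems 8.4, 8.8]{HaI}, $Y'$ has exactly one non-Gorenstein
point. Hence $\Xi(Y')=1+\xi(Y')\le l+2$, and
$\Delta+1\le l-1\le\kappa$.

\noindent
{\bf Subcase 3-2.} $a>1$.

By Theorem \ref{kawakita}(4) we have $k\ge3$. Let $S\subset X'$ be the
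image of a general member of $|-K_{Y'}|$. Its preimage $S^\sharp$ in the
index one cover is cut out by an odd function. So the fixed scheme of
$S^\sharp$ also has length $k$. The double covers of Du Val
singularities which are unramified outside the origin and have a fixed
scheme of length $k\ge3$ are (cf. \cite{YPG})
$$A_{k-1}\to A_{2k-1},\qquad D_{k+1}\to D_{2k},\qquad
E_6\to E_7\ \ (k=3).$$
Thus $\rk S\le2k+1=\Xi(P')+1$. Lemma \ref{elephant} gives $\Delta\le3$,
and $\Delta+1\le2\kappa$.
\end{proof}

\section{lengths of towers}

Recall that a quotient point of index $r$ is resolved by $r-1$ Kawamata
blowups, all of minimal discrepancy.

\begin{exmp}\label{sharp}
The values of $\delta$ below are given by Lemma \ref{milnor}.

{\bf 1.} The point $(xy+z^2+u^{2j}=0)$ has $\delta=j$. It is resolved by
$j$ ordinary blowups, which gives equality in Theorem \ref{main}(1) and
(3). A quotient point of any index also gives equality in (3).

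{\bf 2.} Over $(xy+z^2+u^{2j}=0)$, the weights $(1,2j-1,j,1)$ produce a
quotient point of index $2j-1$. We get a tower with $n=2\delta-1$ and
$n_0=0$. So the coefficient $2$ in (2) is optimal.

{\bf 3.} The point $(xy+z^2+u^3=0)$ has $\delta=1$. The special blowup
followed by four Kawamata blowups gives equality throughout (2).

{\bf 4.} For coprime $k$ and $r>1$, the point
$(xy+z^r+u^k=0)/\frac1r(1,-1,k,0)$ has $\delta=0$ and $\xi=kr-1$. The
weights $\frac1r(1,kr-1,k,r)$ start a tower of length $kr-1$. This again
gives equality in (2).
\end{exmp}

\begin{exmp}\label{two}
The length of a feasible resolution depends on the choices (cf. the
notion of a strict $w$-morphism in \cite{HK2}). Let
$X=(x^2+y^2z+yu^3+z^6=0)$.

The weights $(3,3,1,1)$ leave one singular point, isomorphic to
$(xy+z^3+u^2=0)/\frac13(1,2,1,0)$. Its blowup with weights
$\frac13(1,2,1,3)$ has quotient points of indices $2$ and $3$. The total
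length is $5$.

The weights $(2,1,2,1)$ leave the point
$(x^2+y^2+yu^3+z^8=0)/\frac12(0,1,1,1)$. Its two contractions with
minimal discrepancy are the blowup with weights $\frac12(4,5,1,1)$ and
its image under $y\mapsto-y-u^3$. Each has one quotient point of index
$5$. The total length is $6$.
\end{exmp}

\begin{exmp}\label{four}
In dimension four, the blowup of $\frac12(1,1,1,1)$ with weights
$\frac12(1,3,5,11)$ has the singular points $\frac13(1,1,2,2)$,
$\frac15(1,1,2,2)$ and $\frac1{11}(1,3,4,5)$. The blowup of
$\frac13(1,1,2,2)$ with weights $\frac13(1,1,2,5)$ has the singular
points $\frac15(1,1,2,2)$ and $\frac12(1,1,1,1)$. All these points are
isolated, and they are terminal by the Reid--Tai criterion. Alternating
the two blowups gives an infinite tower.
\end{exmp}

\begin{proof}[Proof of Main Theorem]
Let $\kappa_i\ge0$ be the number $\kappa$ of the step $X_{i+1}\to X_i$.
Theorem \ref{deform} gives $\delta(X_i)-\delta(X_{i+1})\ge\kappa_i$, so
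$\sum\kappa_i\le\delta(P)$. If $P_i$ is Gorenstein, then $\kappa_i\ge1$
by Proposition \ref{gor}. This proves (1), and in particular
$n_0\le\delta(P)$.

By Propositions \ref{gor} and \ref{nongor}, the number
$1+\xi(X_{i+1})-\xi(X_i)$ is at most $\kappa_i$ for a step of minimal
discrepancy, at most $2\kappa_i+3$ for a special step, and at most
$2\kappa_i$ for any other step. Summing over $i$ gives (2) and (3).

Finally, every singular point is the centre of some divisorial
contraction, even of one with minimal discrepancy, by Theorem
\ref{chen}. So a tower which cannot be prolonged ends with a smooth
threefold.
\end{proof}

\end{document}
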